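\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Proj}{Proj}
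\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cEff}{\overline{\Eff}}

\title[Chow quotients of flag varieties]{Positivity and finite generation for Chow quotients of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simple groups whose complete flag variety has a weak Fano Chow quotient by a maximal torus, and those for which this quotient is a Mori Dream Space. The two lists differ exactly by the group $G_2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A torus acting on a projective variety has many GIT quotients, and none of them is preferred. The Chow quotient \cite{KSZ,Kap}, which parametrizes the closures of general orbits together with their limits, removes this ambiguity and dominates them all. Its birational geometry is much harder to control. B\"aker, Hausen and Keicher asked whether the Chow quotient of a Mori Dream Space is again one \cite[Problem~1.1]{BHK}. In general it is not. The quotient of the Grassmannian of planes in $\C^n$ is $\overline{M}_{0,n}$ \cite{Kap}, which fails to be a Mori Dream Space for large $n$ by Castravet and Tevelev \cite{CT}, and for every $n\geq 7$ by a recent preprint of Braun \cite{Br}.

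For the complete flag variety of a simple group, acted on by a maximal torus, the first examples behave well. In types $A_1$ and $A_2$ the quotient is a point and a line. Barban, Occhetta and Sol\'a Conde \cite[Theorem~1.1]{BOS} proved that in type $A_3$ it is a smooth rational weak Fano threefold of Picard number $12$; smoothness is also due to Corey and Olarte \cite{CO}. Bianco and Sol\'a Conde \cite[Theorem~1.1]{BS} showed that in type $B_2$ it is a quartic del Pezzo surface with two nodes. All of these are Mori Dream Spaces by \cite{BCHM}. For other groups the quotient can be reconstructed from toric varieties \cite{OS}, or from the small modifications of one GIT quotient \cite{BBS}, but these descriptions do not tell whether the two properties persist. We settle this question for every simple group.

\begin{theorem}\label{thm:main}
Let $G$ be a simple complex algebraic group of adjoint type, and let $X$ be the normalized Chow quotient of its complete flag variety by a maximal torus.
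\begin{enumerate}
\item $X$ is weak Fano if and only if $-K_X$ is big, if and only if $G$ is of type $A_1$, $A_2$, $A_3$ or $B_2$.
\item $X$ is a Mori Dream Space if and only if its pseudoeffective cone is polyhedral, if and only if $G$ is of type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$.
\item In type $G_2$, $X$ is a $\Q$-factorial rational fourfold of Picard number $16$. Its effective cone is closed, has $24$ extremal rays, and does not contain $-K_X$.
\end{enumerate}
\end{theorem}

Thus $X$ is weak Fano precisely when $\dim X\leq 3$, and a Mori Dream Space precisely when $\dim X\leq 4$. The positive statements in types $A_3$ and $B_2$ are quoted from \cite{BOS,BS}; the other types are treated here.

The negative statements have a common source. Outside the five listed types, $X$ is fibered in modifications of the flag variety of $\PP^2$, whose centers include two disjoint hexagons. This forces $-K_X$ not to be big. The hexagons come from two triangles in $\PP^2$, and these define a Halphen surface whose effective cone is a linear image of that of $X$. The use of elliptic surfaces and of nontorsion line bundles to rule out polyhedrality follows \cite{AL,CLTU}. When the Dynkin diagram contains $A_5$, the failure of the Mori Dream property can also be deduced from \cite{Br}, since $X$ then maps onto $\overline{M}_{0,7}$. That argument does not reach the types $A_4$, $B_3$, $B_4$, $B_5$, $C_3$, $C_4$, $C_5$, $D_4$, $D_5$, $F_4$, and we do not use it.

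In type $G_2$ the quotient is not of Fano type, so finite generation has to be proved directly. We identify the boundary divisors with $24$ diagonals of a dodecagon, and show that the Cox ring is finite over the subalgebra generated by their equations. As in \cite{BHK,HKL}, this is reduced to a verification in codimension one on a candidate ring. Here it becomes a question about a three-term recurrence of period six. No computer calculations are needed.\par\medskip

\noindent{\bf Outline.}
Section \ref{sec:prelim} fixes notation and recalls facts on torus quotients. In Section \ref{sec:action} we describe an open subset of $X$ and two kinds of fibrations. Section \ref{sec:triangles} proves the negative statements. The last two sections deal with $G_2$: we find the boundary divisors in Section \ref{sec:boundary}, and study the Cox ring, the effective cone and the canonical class in Section \ref{sec:birgeom}.

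\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The ground field is $\C$ unless otherwise stated. Let $Z$ be a normal projective rational variety. We denote by $\Eff(Z)\subset\Cl(Z)_\R$ the convex cone generated by the effective Weil divisors, and call its closure $\cEff(Z)$ the {\em pseudoeffective cone}. A class is {\em big} if it lies in the interior of this cone. We say that $Z$ is {\em weak Fano} if $-K_Z$ is $\Q$-Cartier, nef and big. It is a {\em Mori Dream Space} if it is $\Q$-factorial and its Cox ring is finitely generated \cite{HK}; in that case $\Eff(Z)$ is polyhedral. For Cox rings we refer to \cite{ADHL}.

\subsection{The complete flag variety}\label{ssec:flag}

Let $G$ be a simple adjoint group, $H\subset B$ a maximal torus and a Borel subgroup, $W$ the Weyl group and $F=G/B$. We write $\alpha_i$, $s_i$, $\omega_i$ for the simple roots, simple reflections and fundamental weights, $\Phi^-$ for the set of negative roots, and $\rho=\sum\omega_i$.

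The Cox ring of $F$ is $A=\bigoplus_\lambda V_\lambda^\vee$, where $V_\lambda$ is the irreducible module of highest weight $\lambda$. It is graded by pairs $(\lambda,\chi)$, the piece $A_{\lambda,\chi}$ being dual to the weight space $(V_\lambda)_\chi$. For $\mu\in W\omega_i$ we fix a generator $\Delta_\mu$ of $A_{\omega_i,\mu}$ and call it a {\em Pl\"ucker coordinate}. For each $i$ these sections have no common zero, since otherwise they would all vanish at a fixed point of $H$. They therefore define a morphism
\begin{equation}\label{eq:plucker}
F\longrightarrow \prod_i\PP\big(\C^{W\omega_i}\big),
\end{equation}
which is finite because the pullback of $\cO(1,\dots,1)$ is ample.

For $w\in W$, the chart $F_w=\{\Delta_{w\omega_i}\neq0\text{ for all } i\}$ is an affine space with coordinates $y_\beta$ of weights $\beta\in w\Phi^-$. The moment polytope of the orbit closure of $x\in F$ is
\[
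P(x)=\sum_iP_i(x),\qquad P_i(x)=\Conv\{\mu\in W\omega_i\mid \Delta_\mu(x)\neq0\}.
\]
It is contained in $P=\Conv(W\rho)$. We will use the following standard facts (see \cite{GS}). The vertices of $P(x)$ are the points $w\rho$ with $x\in F_w$. The cone of $P(x)$ at such a vertex is generated by the roots $\beta$ with $y_\beta(x)\neq 0$. Finally, $\Delta_\mu(x)\neq0$ if and only if $\mu=w\omega_i$ for some vertex $w\rho$ of $P(x)$.

\subsection{Torus quotients}\label{ssec:quot}

The {\em normalized Chow quotient} $X$ is the normalization of the closure, in the Chow variety of $F$, of the set of closures of general $H$-orbits. Its function field is $\C(F)^H$. This field is generated by the monomials of weight zero in the $y_\beta$, so $X$ is rational.

For $\lambda=\sum\lambda_i\omega_i$ dominant and $\chi\in\Conv(W\lambda)$ rational, set $Y(\lambda,\chi)=\Proj\bigoplus_kA_{k\lambda,k\chi}$. When all $\lambda_i$ are positive these are the GIT quotients of $F$.

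\begin{proposition}[{\cite[Theorem~0.4.3]{Kap}, \cite[Corollaries~2.6, 2.7]{BHK}}]\label{prop:limit}
The variety $X$ is the normalization of the main component of the inverse limit of the GIT quotients of $F$.
\end{proposition}

\begin{remark}\label{rem:nef}
The natural map $X\to Y(\lambda,\chi)$ is a morphism also when some $\lambda_i$ vanish. Indeed, $x$ is semistable for $(\lambda,\chi)$ if and only if $\chi\in\sum\lambda_iP_i(x)$. There are finitely many polytopes $P_i(x)$, so for small rational $t>0$ semistability for $(\lambda+t\rho,\chi)$ implies semistability for $(\lambda,\chi)$. Hence a GIT quotient maps to $Y(\lambda,\chi)$.
\end{remark}

\subsubsection*{Limit cycles}
We recall how the cycles parametrized by $X$ are computed (see \cite{KSZ} and \cite[\S0.3]{Kap}). Let $k\supset\C$ be an algebraically closed field with a valuation $v$ onto $\Q$, trivial on $\C$. Let $x\in F(k)$ lie over the generic point of $X$. For a rational cocharacter $\xi$, choose $h\in H(k)$ with $v(\chi(h))=-\langle\chi,\xi\rangle$ for all characters $\chi$, and let $x_\xi$ be the specialization of $hx$. Its orbit depends only on $\xi$. The coordinate $\Delta_\mu$ is nonzero at $x_\xi$ exactly when $\mu$ maximizes
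\begin{equation}\label{eq:max}
\langle\mu,\xi\rangle-v(\Delta_\mu(x))
\end{equation}
on its $W$-orbit. The components of the cycle parametrized by the center of $v$ on $X$ are the closures of the orbits $Hx_\xi$ of maximal dimension. Their polytopes form a regular subdivision of $P$, with slopes $\xi$. Since $X$ is finite over its image in the Chow variety, the dimension of the center is the transcendence degree of the field of definition of these orbits.

\section{Maximal torus action on the complete flag}\label{sec:action}

\subsection{The open stratum}

Let $F^\circ\subset F$ be the open set where no Pl\"ucker coordinate vanishes, and let $\Lambda$ be the group of Laurent monomials of degree $(0,0)$ in the $\Delta_\mu$.

\begin{lemma}\label{lem:open}
The quotient $X^\circ=F^\circ/H$ is an open subset of $X$, with trivial class group and with group of units $\C^*\times\Lambda$.
\end{lemma}

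\begin{proof}
The weights $-\alpha_i$ of the units $\Delta_{s_i\omega_i}/\Delta_{\omega_i}$ form a basis of the character lattice, so $F^\circ\simeq X^\circ\times H$. The set $F^\circ$ is the complement in the affine space $F_e$ of the prime divisors $\Delta_\mu=0$. This gives the class group and the units.

Moreover, $F^\circ$ is contained in every nonempty semistable locus, and it is stable for $(\rho,0)$. By Proposition \ref{prop:limit}, the open immersion $X^\circ\to Y(\rho,0)$ factors through the birational morphism $X\to Y(\rho,0)$. So $X^\circ$ is open in $X$.
\end{proof}

The prime divisors contained in $X\setminus X^\circ$ will be called {\em boundary divisors}. By the lemma, they generate $\Cl(X)$.

\subsection{Fibrations of the quotient}

Let $Q$ be a parabolic subgroup with $B\subset Q\subsetneq G$, and set $K=\C(G/Q)^H$. The torus acts faithfully on $G/Q$, hence freely on a dense open set, and by Hilbert's Theorem 90 the generic orbit has a $K$-point. We denote by $F_K$ the fiber of $\pi:F\to G/Q$ over such a point.

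\begin{lemma}\label{lem:fiber}
There is a morphism from $X$ onto a variety with function field $K$, whose generic fiber $X_K$ has a natural birational morphism onto $F_K$.
\end{lemma}

\begin{proof}
Choose a linearized ample line bundle $L$ on $G/Q$ whose semistable locus is nonempty and consists of stable points, and any linearized ample line bundle $L'$ on $F$. For $n\gg0$, the stable and semistable loci of $\pi^*L^n\otimes L'$ both equal the inverse image of the stable locus of $L$. The induced morphism between the two GIT quotients has generic fiber $F_K$, and we conclude by Proposition \ref{prop:limit}.
\end{proof}

\begin{definition}\label{def:triangle}
Fix simple roots $\alpha_i,\alpha_j$ forming a subdiagram of type $A_2$. A {\em triangle of weights} is a set of the form $w\{\omega_i,\,s_i\omega_i,\,s_js_i\omega_i\}$, with $w\in W$.
\end{definition}

\begin{lemma}\label{lem:pencil}
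Let $\{\mu_1,\mu_2,\mu_3\}$ be a triangle of weights. There are $\nu_1,\nu_2,\nu_3\in W\omega_j$ such that the products $\Delta_{\mu_k}\Delta_{\nu_k}$ span a pencil and satisfy a linear relation with three nonzero coefficients. This pencil defines a morphism $X\to\PP^1$.
\end{lemma}

\begin{proof}
We may assume $w=e$. Set $\lambda=\omega_i+\omega_j$, $\chi=\lambda-\alpha_i-\alpha_j$ and $\nu_k=\chi-\mu_k$. Restriction to the flag variety of the Levi subgroup of type $A_2$ identifies $A_{n\lambda,n\chi}$ with the zero weight space of the $\mathrm{SL}_3$-module of highest weight $(n,n)$, which has dimension $n+1$. For $n=1$ this gives the first assertion, the relation being the incidence equation of points and lines in $\PP^2$. It also shows that $\bigoplus_nA_{n\lambda,n\chi}$ is the polynomial ring on the pencil. Now apply Remark \ref{rem:nef}.
\end{proof}

\section{Two triangles in the plane}\label{sec:triangles}

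The aim of this section is the following statement.

\begin{proposition}\label{prop:negative}
If $G$ is not of type $A_1$, $A_2$, $A_3$, $B_2$ or $G_2$, then $-K_X$ is not big and $\cEff(X)$ is not polyhedral.
\end{proposition}

\subsection{A Halphen surface}

Consider six lines in $\PP^2$, no three of them concurrent. We may write their equations as $x_1,x_2,x_3$ and $x'_k=\sum_lm_{kl}x_l$. The absence of triple points means that $M=(m_{kl})$ is invertible and that no entry of $M$ or $M^{-1}$ vanishes. The ratios
\[
\tau_{kl}=\frac{m_{kl}m_{lk}}{m_{kk}m_{ll}},\qquad 1\leq k<l\leq3,
\]
are projective invariants of the configuration.

\begin{lemma}\label{lem:halphen}
Let $\ell_1,\ell_2,\ell_3,\ell'_1,\ell'_2,\ell'_3$ be lines in the projective plane over a field containing $\C$, no three of them concurrent. Assume that three projective invariants of the configuration are algebraically independent over $\C$. Let $S$ be the blowup of the plane at the nine points
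\[
\ell_k\cap\ell_l,\quad \ell'_k\cap\ell'_l\quad(k<l),\qquad \ell_k\cap\ell'_k.
\]
Then $\cEff(S)$ is not polyhedral.
\end{lemma}

\begin{proof}
The cone does not change under field extension. So we may assume that the field is algebraically closed, and move the lines by a projectivity with new, algebraically independent coefficients. The nine points determine the lines, so their coordinates then generate a field of transcendence degree at least $8+3=11$ over $\C$. We will show that polyhedrality bounds this number by $10$.

Each line contains three of the points, and each point lies on two of the lines. Hence the strict transforms of the lines are $(-2)$-curves, and they form a connected cycle $N\in|-2K_S|$. In particular $-K_S$ is nef.

Choose $C\in|-K_S|$. As $K_S^2=0$, every component of $C$ has degree zero against $K_S$. So $C$ contains no exceptional curve $E_p$, and is isomorphic to a plane cubic that is smooth at the nine points. This cubic is reduced, since the points are not collinear. If $C$ met a component of $N$ it would contain it, because their intersection number is zero. By connectedness it would then contain $N$, which is impossible for degree reasons. Thus $C\cap N=\emptyset$, and $\cO_C(2K_S)$ is trivial.

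Suppose that $\cEff(S)$ is polyhedral. By the Hodge index theorem $-K_S$ spans an extremal ray of the nef cone, so $K_S^\perp\cap\cEff(S)$ is a facet. An extremal ray of this facet either is spanned by $C$ or has negative square, and in the latter case it is spanned by an irreducible curve \cite[Lemma~1.22]{KM}. Therefore $K_S^\perp$ is spanned over $\Q$ by components of $C$ and by curves disjoint from $C$.

Let $p,q$ be two of the nine points lying on the same component of $C$. For some $n>0$ we have $n(E_p-E_q)\sim D_1+D_2$, with $D_1$ supported on $C$ and $D_2$ disjoint from $C$. Then $D_1$ is orthogonal to every component of $C$. So $D_1^2=D_1\cdot K_S=0$, and $D_1$ is a rational multiple of $K_S$. Restricting to $C$, we find that $\cO_C(p-q)$ is torsion. The map $p\mapsto\cO_C(p-q)$ is injective on the smooth points of the component, and $\Pic^0(C)$ has finitely many points of each order. Hence $p$ is algebraic over the field of definition of $(C,q)$.

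The nine points are thus algebraic over the field of definition of the cubic and of at most one point on each component. A reduced cubic with $1$, $2$ or $3$ components depends on at most $9$, $7$ or $6$ parameters, respectively. The transcendence degree is at most $10$, a contradiction.
\end{proof}

\subsection{The general fiber}

\begin{setup}\label{setup:big}
Let $G$ be as in Proposition \ref{prop:negative}. Its diagram contains one of $A_4$, $B_3$, $C_3$, $D_4$. With the standard numbering of that subdiagram, we take $(i,j)=(2,3)$ for $A_4$, and $(i,j)=(1,2)$ otherwise. Let $Q$ be the parabolic subgroup whose Levi factor has simple roots $\alpha_i,\alpha_j$. Then $F_K$ is the variety of flags (point, line) in a plane $\PP^2_K$, and $\omega_i,\omega_j$ restrict to $\cO(1,0),\cO(0,1)$. Each $\mu\in W\omega_i$ defines a line $\ell_\mu=\{\Delta_\mu=0\}$ in this plane.
\end{setup}

For a point $p\in\PP^2_K$ let $C_p\subset F_K$ be the curve of flags whose point is $p$, and for a line $\ell$ let $C_\ell$ be the curve of flags whose line is $\ell$. The curves attached to the three vertices and the three sides of a triangle form a cycle, which we call its {\em hexagon}.

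\begin{lemma}\label{lem:hexagon}
The three lines given by a triangle of weights are not concurrent, and $X_K\to F_K$ factors through the blowup of their hexagon.
\end{lemma}

\begin{proof}
For the triangle $w\{\omega_i,s_i\omega_i,s_js_i\omega_i\}$, the three Pl\"ucker coordinates restrict to a basis of linear forms on the fiber over $wQ$. So they restrict to a basis $x_1,x_2,x_3$ on $F_K$.

The only relation of bidegree $(1,1)$ on $F_K$ is the incidence equation $\sum x_kx_k^\vee=0$, where $x_k^\vee$ is the dual basis. By the relation in Lemma \ref{lem:pencil}, $\Delta_{\nu_k}$ restricts to a nonzero multiple of $x_k^\vee$. The pencil is therefore spanned by the $x_kx_k^\vee$. Its base scheme has degree six and is supported on the hexagon, so it is the reduced hexagon. Since the pencil defines a morphism on $X_K$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:prism}
There are triangles of weights $\{\mu_1,\mu_2,\mu_3\}$ and $\{\mu'_1,\mu'_2,\mu'_3\}$ such that each pair $\{\mu_k,\mu'_k\}$ is contained in a triangle of weights, and the lines $\ell_{\mu_k},\ell_{\mu'_k}$ satisfy the hypotheses of Lemma \ref{lem:halphen}.
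\end{lemma}

\begin{proof}
It is enough to check the hypotheses of Lemma \ref{lem:halphen} on a subfamily of the fibers of $\pi$. Restricting to the flag variety of a Levi subgroup, we may assume that $G$ is of type $A_4$, $B_3$, $C_3$ or $D_4$. We use the standard basis $\eps_a$ for the weights.

\medskip
\noindent{\bf (Type $\mathbf{A_4}$).}
The variety $G/Q$ parametrizes flags $V_1\subset V_4\subset\C^5$, and the points of the plane are the intermediate subspaces $V_2$. The triangles of weights are the sets $\{\eps_a+\eps_b,\eps_a+\eps_c,\eps_a+\eps_d\}$ with $a,b,c,d$ distinct. Take $\mu_k=\eps_4+\eps_k$ and $\mu'_k=\eps_5+\eps_k$.

Let $V_1$ be spanned by $(1,\dots,1)$, and let $V_4$ be the hyperplane
\[
u_4-u_5=\sum_{l\leq3}t_l(u_l-u_4).
\]
For $V_2=V_1+\C u$ the six Pl\"ucker coordinates are $x_k=u_k-u_4$ and $x'_k=u_k-u_5$. So $m_{kl}=\delta_{kl}+t_l$, and $M^{-1}$ has entries $\delta_{kl}-t_l/(1+t_1+t_2+t_3)$. None of these is zero. The three functions $\tau_{kl}=t_kt_l/((1+t_k)(1+t_l))$ are algebraically independent.

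\medskip
\noindent{\bf (Types $\mathbf{B_3}$, $\mathbf{C_3}$, $\mathbf{D_4}$).}
Now $G/Q$ parametrizes isotropic subspaces $V_3$ of the standard representation, and the plane is $\PP(V_3)$. The triangles of weights are the sets $\{\pm\eps_a,\pm\eps_b,\pm\eps_c\}$, with $a,b,c$ distinct and one sign chosen for each. Take $\mu_k=\eps_k$ and $\mu'_k=-\eps_{k+1}$, with indices modulo $3$. Let $x_k,x'_k$ be the coordinates of weights $\eps_k,-\eps_k$, so that $x'=Mx$ on a general $V_3$.

In type $C_3$ the matrix $M$ is a general symmetric matrix, and the required properties are clear.

In type $B_3$ we have $M=zz^\top+\Sigma$, where $z$ is a general vector and $\Sigma=(\sigma_{kl})$ a general skew-symmetric matrix. This matrix is invertible and has no zero entry. Exchanging $x$ and $x'$ shows that the same holds for $M^{-1}$. The functions $\tau_{kl}=1-\sigma_{kl}^2/(z_kz_l)^2$ are algebraically independent.

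In type $D_4$ we use the subspaces $V_3$ contained in the nondegenerate hyperplane $x_4=x'_4$. They give the same configurations as in type $B_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:negative}]
The restriction $\Cl(X)\to\Cl(X_K)$ is surjective and maps $\Eff(X)$ onto $\Eff(X_K)$. It therefore suffices to prove both assertions for $X_K$. Fix two triangles as in Lemma \ref{lem:prism}.

\medskip
\noindent{\bf Step 1:} $-K_{X_K}$ is not big.
\par\medskip
No vertex of one triangle lies on a side of the other, so the two hexagons are disjoint. By Lemma \ref{lem:hexagon} there is a birational morphism $X_K\to T$ onto the blowup of their union. The threefold $T$ has only nodes. It is the complete intersection in $F_K\times\PP^1\times\PP^1$ of two divisors of degrees $(1,1,1,0)$ and $(1,1,0,1)$. By adjunction, $-K_T$ is the pullback of $\cO(1,1)$ from $\PP^1\times\PP^1$, so it is not big. Since $-K_T$ is the pushforward of $-K_{X_K}$, the latter is not big either.

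\medskip
\noindent{\bf Step 2:} $\cEff(X_K)$ is not polyhedral.
\par\medskip
Let $S$ be the surface of Lemma \ref{lem:halphen}, and $h\in\Pic(S)$ the class of a line. Each of the nine points $p$ is a vertex of a triangle as in Lemma \ref{lem:hexagon}. So $X_K$ contains a prime divisor $\Gamma_p$ whose valuation is the multiplicity along $C_p$.

The group $\Cl(X_K)$ is freely generated by the pullbacks of $\cO(1,0)$ and $\cO(0,1)$, and by the exceptional prime divisors of $X_K\to F_K$. Define $\varphi:\Cl(X_K)\to\Pic(S)$ by sending both pullbacks to $h$, each $\Gamma_p$ to $E_p$, and the other exceptional divisors to zero.

Let $D\subset F_K$ be a prime divisor of bidegree $(a,b)$, with multiplicity $n_p$ along $C_p$. Its strict transform is sent to $(a+b)h-\sum n_pE_p$. This class is effective: pulling back the equation of $D$ by $x\mapsto(x,\overline{xq})$, for a general point $q$, gives a nonzero form of degree $a+b$ with multiplicity at least $n_p$ at $p$. Hence $\varphi(\Eff(X_K))\subset\Eff(S)$.

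Conversely, we have $E_p=\varphi(\Gamma_p)$, and we obtain the strict transform of any plane curve by taking for $D$ its inverse image in $F_K$. So $\varphi(\Eff(X_K))=\Eff(S)$. If $\cEff(X_K)$ were polyhedral, its image would be closed and polyhedral, and would equal $\cEff(S)$. This contradicts Lemma \ref{lem:halphen}.
\end{proof}

\section{Boundary divisors in type $G_2$}\label{sec:boundary}

\begin{setup}
From now on $G$ is of type $G_2$, so $\dim X=4$ and $\Lambda\simeq\Z^8$. The orbit $W\omega_1$ consists of the short roots $\eps_i$, $i\in\Z/6\Z$, numbered so that $\eps_{i-1}+\eps_{i+1}=\eps_i$. The orbit $W\omega_2$ consists of the long roots $\eps_i+\eps_{i+1}$.
\end{setup}

\subsection{Dissections of the dodecagon}

The polytope $P$ is a dodecagon. We label by $\mu\in W\omega_j$ the side joining the two vertices $w\rho$ with $w\omega_j=\mu$. In cyclic order the sides are $\eps_0,\ \eps_0+\eps_1,\ \eps_1,\dots$. By Section \ref{ssec:flag}, $\Delta_\mu(x)\neq0$ if and only if $P(x)$ meets the side $\mu$.

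\begin{definition}
A {\em diagonal} is a chord joining two nonadjacent vertices of $P$ and parallel to a root. It cuts off three or five sides, and we call it {\em minor} or {\em major} accordingly. We denote by $a_i$ and $e_i$ the minor and major diagonals for which the middle side cut off is $\eps_i$, and by $b_i$ and $f_i$ those for which it is $\eps_i+\eps_{i+1}$. A {\em dissection} is a set of diagonals no two of which cross in the interior of $P$.
\end{definition}

There are $24$ diagonals, and none of them passes through the origin. By Section \ref{ssec:flag}, the subdivision of $P$ attached to any point of $X$ is given by a dissection. We call the cell containing the origin the {\em central} cell.

\begin{notation}\label{not:u}
Let $\delta$ be a diagonal with an endpoint $w\rho$. Let $\eta_\delta$ be the primitive cocharacter that is constant and positive on $\delta$. For $\mu\in W\omega_j$ set
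\[
u_\delta(\mu)=\max\{0,\langle\mu-w\omega_j,\eta_\delta\rangle\}.
\]
This does not depend on the endpoint. For $\delta=a_i$ or $e_i$, the values of $\eta_\delta$ on $\eps_{i-1},\eps_i,\eps_{i+1}$ are $1,2,1$. For $\delta=b_i$ or $f_i$ they are $0,1,1$. One obtains the following table, whose last column lists the positive values of $\eta_\delta$ on $w\Phi^-$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||l|c|}
\hline
\delta&\text{nonzero values of }u_\delta&\text{positive weights}\\\hline\hline
a_i&\eps_i\mapsto1&1\\\hline
b_i&\eps_i+\eps_{i+1}\mapsto1&1\\\hline
e_i&\eps_i\mapsto1,\quad \eps_i+\eps_{i\pm1}\mapsto3&1,\,3\\\hline
f_i&\eps_i,\ \eps_{i+1},\ \eps_i+\eps_{i+1}\mapsto1&1,\,1\\\hline
\end{array}
\]
\end{notation}

A rational-valued function $u$ on the twelve sides defines an element of $\Hom(\Lambda,\Q)$. This element is zero exactly when $u$ is the sum of a linear function and a function constant on each $W$-orbit.

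\begin{lemma}\label{lem:dissection}
\leavevmode
\begin{enumerate}
\item An element of $\Hom(\Lambda,\Q)$ has at most one expression $\sum_{\delta\in\cD}n_\delta u_\delta$ in which $\cD$ is a dissection and all $n_\delta>0$. In particular, the vectors $u_\delta$ of a dissection are linearly independent in $\Hom(\Lambda,\Q)$.
\item Let $v$ and $x$ be as in Section \ref{ssec:quot}, with associated dissection $\cD$. Translate $x$ so that the central cell has slope $0$, and scale its coordinates so that $\min v(\Delta_\mu(x))=0$ on each orbit. Then
\[
v(\Delta_\mu(x))=\sum_{\delta\in\cD}n_\delta u_\delta(\mu)\quad\text{for all }\mu,
\]
where $n_\delta>0$ and $n_\delta\eta_\delta$ is the change of slope across $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\sum_{\delta\in\cD}n_\delta u_\delta$. For a cell $Q$ of $\cD$, let $\xi_Q$ be the sum of the $n_\delta\eta_\delta$ over the diagonals separating $Q$ from the origin. On each orbit, $\langle\mu,\xi_Q\rangle-u(\mu)$ is a constant minus a sum of nonnegative terms, one for each $\delta\in\cD$. The term of $\delta$ is positive exactly when the side $\mu$ lies strictly beyond $\delta$, as seen from $Q$. So the maximum is attained precisely at the sides that meet $Q$.

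It follows that, in the regular subdivision defined by $u$, the cell of slope $\xi_Q$ contains $Q$. The $\xi_Q$ are distinct and the cells $Q$ cover $P$, so this subdivision is the one given by $\cD$. The subdivision and its changes of slope depend only on the class of $u$. This proves (1).

For (2), consider two cells adjacent along $\delta$. The weights $w\omega_j$ of both endpoints of $\delta$ maximize (\ref{eq:max}) for both cells. So the slopes differ by a multiple $n_\delta\eta_\delta$, which is positive by convexity, and the maxima of (\ref{eq:max}) differ by $n_\delta\langle w\omega_j,\eta_\delta\rangle$. Starting from the central cell, we see that the functions $v(\Delta_\mu(x))$ and $u(\mu)$ give the same slope and the same maxima on every cell. Each side $\mu$ is a maximizer for both functions on a cell containing it, so they are equal.
\end{proof}

\subsection{The divisors attached to diagonals}

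Let $\delta$ be a diagonal with an endpoint $w\rho$. We consider two coordinate subspaces of $F_w$:
\[
S_\delta^-=\{y_\beta=0\text{ if }\langle\beta,\eta_\delta\rangle>0\},\qquad
S_\delta^+=\{y_\beta=0\text{ if }\langle\beta,\eta_\delta\rangle<0\}.
\]
Their dimensions are $(5,2)$ if $\delta$ is minor, and $(4,3)$ if it is major. A point whose polygon has $\delta$ as an edge belongs to $S^-_\delta$ if the polygon lies on the side of the origin, and to $S^+_\delta$ otherwise.

These subspaces are open in the orbits through $wB$ of the two opposite parabolic subgroups defined by $\eta_\delta$. Their closures are Schubert varieties. In a dihedral group every element dominates all shorter ones in the Bruhat order, so each of these varieties contains all the fixed points on its side of $\delta$. Hence the polygon of a general point of $S_\delta^\pm$ is the whole corresponding part of $P$.

Let $v_\delta$ be the monomial valuation of $\C(F)$ defined by
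\[
v_\delta(y_\beta)=\max\{0,\langle\beta,\eta_\delta\rangle\}.
\]

\begin{proposition}\label{prop:boundary}
The variety $X$ has exactly $24$ boundary divisors $D_\delta$, one for each diagonal. The valuation $\ord_{D_\delta}$ is the restriction of $v_\delta$ to $\C(X)$, and $v_\delta(\Delta_\mu/\Delta_{w\omega_j})=u_\delta(\mu)$ for $\mu\in W\omega_j$.
\end{proposition}

\begin{proof}
For a polygon $Q$ let $m(Q)=\dim\{x\mid P(x)=Q\}-2$, the number of moduli of the orbits with polygon $Q$.

\medskip
\noindent{\bf Step 1:} If a dissection has at least two diagonals, the sum of the $m(Q)$ over its cells is at most $2$.
\par\medskip
The cell beyond a minor diagonal contributes $0$. The hexagon beyond a major diagonal $\delta$ contributes $1$ if it is not subdivided. Otherwise it is split into two quadrilaterals, both contributing $0$: one is cut off by a minor diagonal, and the orbits of the other lie in a proper closed subset of $S_\delta^+$.

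Let $Q$ be the central cell. If only one diagonal is an edge of $Q$, it must be major and its hexagon must be subdivided, so the sum is $m(Q)=2$. Assume now that at least two diagonals are edges of $Q$. For each such $\delta$, the orbits with polygon $Q$ lie in a proper closed subset of $S^-_\delta$. There are three cases.
\begin{itemize}
\item No edge is major. Then $m(Q)\leq2$, and the other cells contribute $0$.
\item One edge is major. Then $m(Q)\leq1$, and the other cells contribute at most $1$.
\item Two edges $\delta,\delta'$ are major. The other cells contribute at most $2$, and we claim that $m(Q)\leq0$. Either $\delta,\delta'$ share an endpoint, or they are parallel. In the first case the cone of $Q$ at that vertex contains only two roots. In the second, $S^-_\delta$ and $S^-_{\delta'}$ lie in orbits of opposite parabolic subgroups, so they meet transversally, in dimension two.
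\end{itemize}

\noindent{\bf Step 2:} Existence of $D_\delta$.
\par\medskip
Apply Section \ref{ssec:quot} to $v_\delta$ and the generic point $x$ of $F$. For $\xi=0$ and $\xi=\eta_\delta$ we get points of $S_\delta^-$ and $S_\delta^+$ at which no coordinate of these subspaces vanishes. The monomials of weight zero in the coordinates of $S^-_\delta$, together with those in the coordinates of $S^+_\delta$, generate a group of rank three. Let $g_1,g_2,g_3$ be a basis. Their residues are algebraically independent, and are determined by the two orbits. So the center of $v_\delta$ is a divisor $D_\delta$.

Multiplying two coordinates of $\eta_\delta$-weights $1$ and $-1$ by a power of the coordinate of $\eta_\delta$-weight $0$, we get an invariant monomial $g_4$ with $v_\delta(g_4)=1$. Hence $v_\delta$ restricts to $\ord_{D_\delta}$. The dissection of $D_\delta$ contains $\delta$, so it equals $\{\delta\}$ by Step 1. Lemma \ref{lem:dissection}(2) gives the values of $v_\delta$ on the Pl\"ucker coordinates.

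\medskip
\noindent{\bf Step 3:} There are no other boundary divisors.
\par\medskip
Let $v$ be the valuation of a boundary divisor. Its dissection is not empty, since otherwise some $x_\xi$ would lie in $F^\circ$. By Step 1 it consists of one diagonal $\delta$. Normalize $x$ as in Lemma \ref{lem:dissection}(2). The two orbits lie in $S_\delta^-$ and $S_\delta^+$ and depend on three parameters, which is the maximum possible. So no coordinate of these subspaces vanishes on them, and $g_1,g_2,g_3$ have algebraically independent residues. Thus $v(y_\beta(x))=n_\delta v_\delta(y_\beta)$ for all $\beta$. The valuation $v$ of $\C(X)=\C(g_1,\dots,g_4)$ is therefore trivial on $\C(g_1,g_2,g_3)$ and positive on $g_4$. It is a multiple of $v_\delta$.
\end{proof}

\begin{corollary}\label{cor:Qfact}
The diagonals whose divisors pass through a given point of $X$ form a dissection. The variety $X$ is $\Q$-factorial, and $\Cl(X)\simeq\Z^{16}$.
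\end{corollary}

\begin{proof}
Every cycle parametrized by $D_\delta$ is contained in the union of the closures of $S_\delta^-$ and $S_\delta^+$. So none of its cells is crossed by $\delta$, which means that $\delta$ belongs to its dissection. This proves the first claim.

The divisor of a monomial $g\in\Lambda$ is $\sum_\delta u_\delta(g)D_\delta$. By Lemma \ref{lem:dissection}(1), near any point of $D_\delta$ there is such a monomial whose divisor is a positive multiple of $D_\delta$. So the $D_\delta$ are $\Q$-Cartier, and they generate $\Cl(X)$.

Finally, $\Cl(X)=\Z^{24}/\Lambda$ by Lemma \ref{lem:open}. The orders of $g$ along the twelve minor divisors are its exponents, so $\Lambda$ is saturated in $\Z^{24}$.
\end{proof}

\section{Birational geometry of the $G_2$ fourfold}\label{sec:birgeom}

\subsection{Relations in the Cox ring}

Let $R$ be the Cox ring of $X$, a normal domain. We denote the canonical section of $D_\delta$ by $t_\delta$, or simply by the name $a_i,b_i,e_i,f_i$ of the diagonal. By Lemma \ref{lem:open},
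\[
R^\circ:=R[t_\delta^{-1}]=\cO(X^\circ)\otimes_{\C[\Lambda]}\C[t_\delta^{\pm1}],\qquad
A[\Delta_\mu^{-1}]=\cO(X^\circ)\otimes_{\C[\Lambda]}\C[\Delta_\mu^{\pm1}],
\]
where all the $t_\delta$ and all the $\Delta_\mu$ are inverted. The substitution $\Delta_\mu=\prod_\delta t_\delta^{u_\delta(\mu)}$ therefore identifies $R^\circ$ with $A[\Delta_\mu^{-1}][e_i^{\pm1},f_i^{\pm1}]$.

Under this identification, an element $g\in A_{\omega_j,\chi}$ has order $v_\delta(g/\Delta_{w\omega_j})$ along $t_\delta=0$. Indeed, this holds for Pl\"ucker coordinates by Proposition \ref{prop:boundary}, and $g$ is a Laurent monomial in them times an element of $\C(X)$. Since $g/\Delta_{w\omega_j}$ is a polynomial of weight $\chi-w\omega_j$ in the $y_\beta$, we get
\begin{equation}\label{eq:order}
\ord_{t_\delta}(g)\geq\max\{0,\langle\chi-w\omega_j,\eta_\delta\rangle\}.
\end{equation}

The seven-dimensional module $V=V_{\omega_1}$ has coordinates $x_i$ of weight $\eps_i$ and $z$ of weight $0$. The variety $F$ consists of certain flags $V_1\subset V_2\subset V$, and $V_{\omega_2}=\mathfrak{g}\subset\mathfrak{so}(V)=\bigwedge^2V$. We write $[i,j]$ and $[z,i]$ for the restrictions to $\mathfrak g$ of $x_i\wedge x_j$ and $z\wedge x_i$. We may take $\Delta_{\eps_i}=x_i$ and $\Delta_{\eps_i+\eps_{i+1}}=[i,i+1]$. The table in Notation \ref{not:u} and (\ref{eq:order}) give
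\begin{equation}\label{eq:subst}
\begin{gathered}
x_i=a_ie_if_{i-1}f_i,\qquad [i,i+1]=b_if_ie_i^3e_{i+1}^3,\\
[i-1,i+1]=c_i\,e_{i-1}e_i^2e_{i+1}\quad\text{for some }c_i\in R.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:relations}
Set $l_i=b_ie_{i+1}^2f_{i-2}$ and $r_i=b_{i-1}e_{i-1}^2f_{i+1}$. There are constants $\kappa_i,\kappa_i'$ such that, for all $i\in\Z/6\Z$,
\begin{gather}
l_i\,a_{i-1}-c_i\,a_i+r_i\,a_{i+1}=0,\label{eq:rec}\\
c_i^2=\kappa_i\,c_{i-1}b_if_ie_{i+1}e_{i-2}+\kappa'_i\,c_{i+1}b_{i-1}f_{i-1}e_{i-1}e_{i+2}.\label{eq:int}
\end{gather}
In particular, the $c_i$ are integral over the subalgebra generated by the eighteen elements $b_j,e_j,f_j$.
\end{lemma}

\begin{proof}
The inclusion $V_1\subset V_2$ gives
\[
[i,i+1]\,x_{i-1}-[i-1,i+1]\,x_i+[i-1,i]\,x_{i+1}=0.
\]
Substituting (\ref{eq:subst}) and dividing by $f_{i-1}f_ie_{i-1}e_i^3e_{i+1}$, we get (\ref{eq:rec}).

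The forms $[z,i]$ and $[i-1,i+1]$ both lie in the one-dimensional space $A_{\omega_2,\eps_i}$. Neither is zero, because a root vector of $\eps_i$ acts nontrivially on the weight spaces $V_{-\eps_i}$ and $V_{-\eps_{i+1}}$. So $[z,i]$ is a nonzero multiple of $[i-1,i+1]$. We substitute this and (\ref{eq:subst}) in the Pl\"ucker relation
\[
[z,i-1][i,i+1]-[z,i][i-1,i+1]+[z,i+1][i-1,i]=0,
\]
and divide by $e_{i-1}^2e_i^4e_{i+1}^2$, obtaining (\ref{eq:int}). By (\ref{eq:int}), the squarefree monomials in the $c_i$ generate $\C[b,e,f,c]$ as a module over $\C[b,e,f]$.
\end{proof}

\subsection{Finite generation}

Let $R'$ be the integral closure of $\C[a,b,e,f]\subset R$ in the fraction field of $R$. Since (\ref{eq:plucker}) is finite, $R^\circ$ is finite over the subalgebra generated by the $t_\delta^{\pm1}$. So $R'$ is a normal finitely generated algebra of dimension $20$. It is contained in $R$ and has the same fraction field.

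\begin{lemma}\label{lem:codim}
Let $Z$ be a prime divisor of $\Spec R'$. Then the diagonals $\delta$ such that $t_\delta$ vanishes on $Z$ form a dissection.
\end{lemma}

\begin{proof}
We work in the field $\C(Z)$, which has transcendence degree $19$. Let $k$ be the number of the eighteen elements $b_j,e_j,f_j$ that vanish there, and let $E$ be the subfield generated by all the $b_j,e_j,f_j,c_j$. By Lemma \ref{lem:relations}, $E$ has transcendence degree at most $18-k$. Moreover $\C(Z)$ is algebraic over $E(a_0,\dots,a_5)$.

Regard (\ref{eq:rec}) as a system of six linear equations over $E$ in the unknowns $a_i$, and let $\Sigma$ be its space of solutions. Then
\begin{equation}\label{eq:lower}
\dim\Sigma\geq k+1.
\end{equation}
If equality holds, then the $18-k$ nonvanishing elements among the $b_j,e_j,f_j$ are algebraically independent, and $(a_i)$ is a generic point of $\Sigma$. In that case $a_i$ vanishes on $Z$ only if it vanishes identically on $\Sigma$.

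If $r_i\neq0$, equation $i$ determines $a_{i+1}$ from the two preceding terms. If $l_i\neq0$, it determines $a_{i-1}$ from the two following ones. For $k=0$, the vanishing of two consecutive $a_i$ on $Z$ would thus force all of them to vanish, and then $\dim Z\leq18$. Two diagonals $a_i,a_j$ cross only if $i,j$ are consecutive, so this settles the case $k=0$.

Assume $k\geq1$, and set $\cL=\{i\mid l_i=0\}$, $\cR=\{i\mid r_i=0\}$. Each of the eighteen variables occurs in exactly one $l_i$ and one $r_j$:
\begin{equation}\label{eq:arrows}
b_i\text{ in }l_i,\,r_{i+1};\qquad e_{i+1}\text{ in }l_i,\,r_{i+2};\qquad f_{i-2}\text{ in }l_i,\,r_{i+3}.
\end{equation}
So $\cL$ and $\cR$ are nonempty and have at most $k$ elements. Solving the equations in increasing cyclic order, we see that:
\begin{itemize}
\item[(i)] if $i\in\cL$, a solution is determined by $a_i$ and the $a_{j+1}$ with $j\in\cR\setminus\{i-1\}$;
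\item[(ii)] if $\cR$ contains two consecutive indices, a solution is determined by the $a_{j+1}$ with $j\in\cR$.
\end{itemize}
The mirror statements, with $\cL,\cR$ exchanged and the cyclic order reversed, hold as well.

Comparing with (\ref{eq:lower}), we get $\dim\Sigma=k+1$ and $|\cL|=|\cR|=k$. Furthermore, neither set contains two consecutive indices, and $i-1\notin\cR$ for every $i\in\cL$. Up to rotation, $\cL$ is then one of $\{0\}$, $\{0,3\}$, $\{0,2\}$, $\{0,2,4\}$. In each case these restrictions and (\ref{eq:arrows}) tell us which variables can vanish.

\medskip
\noindent{\bf (Case $\cL=\{0\}$).}
Here $\cR=\{j\}$ with $j=1,2,3$, according to whether the vanishing variable is $b_0$, $e_1$ or $f_4$. For $j\leq n\leq5$, solving in both directions shows that $(a_n,a_{n+1})$ are coordinates on the plane $\Sigma$. So $a_n$ can vanish only if $0<n<j$. For $j=3$ the elements $a_1,a_2$ cannot both vanish, since equation $1$ would give $a_0=0$. We conclude by noting that $a_1$ does not cross $e_1$, and that neither $a_1$ nor $a_2$ crosses $f_4$.

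\medskip
\noindent{\bf (Case $\cL=\{0,3\}$).}
Either $\cR=\{1,4\}$ and the vanishing variables are $b_0,b_3$, or $\cR=\{0,3\}$ and they are $f_1,f_4$. In both cases every $a_n$ belongs to one of the systems of coordinates on $\Sigma$ given by (i) or its mirror. So no $a_n$ vanishes, and we are left with two parallel diagonals.

\medskip
\noindent{\bf (Case $\cL=\{0,2\}$).}
Necessarily $\cR=\{2,4\}$. Starting from $a_4,a_5$, equations $5,0$ determine $a_0,a_1$, and equations $4,3$ determine $a_3,a_2$. So $\dim\Sigma\leq2$, against (\ref{eq:lower}).

\medskip
\noindent{\bf (Case $\cL=\{0,2,4\}$).}
Necessarily $\cR=\{0,2,4\}$, and the vanishing variables are $e_1,e_3,e_5$. By (\ref{eq:int}) all the $c_i$ vanish. Equations $1,3,5$ then involve only $a_0,a_2,a_4$, and their determinant is
\[
l_1l_3l_5+r_1r_3r_5=(e_0e_2e_4)^2\,(b_1b_3b_5f_1f_3f_5+b_0b_2b_4f_0f_2f_4).
\]
This is not zero, because the fifteen remaining variables are algebraically independent. So $\dim\Sigma\leq3$, again contradicting (\ref{eq:lower}).
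\end{proof}

\begin{theorem}\label{thm:cox}
The Cox ring of $X$ is finite over the subalgebra generated by the canonical sections of the $24$ boundary divisors. In particular, $X$ is a Mori Dream Space.
\end{theorem}

\begin{proof}
We show that $R=R'$. Since $R'$ is normal and Noetherian, it is enough to prove that the valuation $\nu$ of any prime divisor of $\Spec R'$ is nonnegative on the homogeneous elements of $R$.

Let $p\in X$ be the center of the restriction of $\nu$ to $\C(X)$. A nonzero homogeneous element $g\in R$ defines an effective divisor on $X$. By Corollary \ref{cor:Qfact}, some multiple $n>0$ of this divisor has a local equation $\gamma$ at $p$. We set $\nu'(g)=\nu(\gamma)/n\geq0$. Both $\nu$ and $\nu'$ are additive, and they agree on quotients of elements of the same degree. So $\nu(g)-\nu'(g)=\psi(\deg g)$ for a homomorphism $\psi:\Cl(X)\to\Q$.

Evaluating on $\Lambda$, we obtain
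\[
\sum_\delta\nu(t_\delta)\,u_\delta=\sum_\delta\nu'(t_\delta)\,u_\delta\quad\text{in }\Hom(\Lambda,\Q).
\]
Both sides have nonnegative coefficients supported on dissections, by Lemma \ref{lem:codim} and Corollary \ref{cor:Qfact} respectively. Lemma \ref{lem:dissection}(1) gives $\nu(t_\delta)=\nu'(t_\delta)$ for all $\delta$. The boundary divisors generate $\Cl(X)$, so $\psi=0$ and $\nu(g)=\nu'(g)\geq0$.
\end{proof}

\subsection{The effective cone and the canonical class}

\begin{corollary}\label{cor:eff}
The cone $\Eff(X)$ is generated by the boundary divisors, and they span $24$ distinct extremal rays.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:cox}, a nonzero homogeneous element of $R$ satisfies a homogeneous integral equation over $\C[a,b,e,f]$ with nonzero constant term. So a multiple of its degree is the degree of a monomial in the $t_\delta$.

If some $D_\delta$ were in the cone generated by the others, there would be a nontrivial monomial in $\Lambda$ with poles only along $D_\delta$. It would have at most one negative exponent. This is impossible, since each $\mu\in W\omega_j$ is a vertex of $\Conv(W\omega_j)$.
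\end{proof}

\begin{proposition}\label{prop:canonical}
We have
\[
-3K_X\sim\sum_{i}\big(D_{a_i}+D_{b_i}-2D_{e_i}\big),
\]
and this class is not pseudoeffective.
\end{proposition}

\begin{proof}
The anticanonical bundle of $F$ has weight $2\rho$. So there is a nowhere vanishing $6$-form $\Omega$ with values in the line bundle of weight $2\rho$. On $F_w$ it equals $(\Delta_{w\omega_1}\Delta_{w\omega_2})^2\bigwedge_\beta dy_\beta$, up to a constant. The tricanonical form $\Omega^{3}/\prod_\mu\Delta_\mu$ is $H$-invariant and has no zeros or poles on $F^\circ\simeq X^\circ\times H$. Dividing it by the cube of the invariant volume form of $H$, we obtain a tricanonical form $\theta$ on $X$ whose divisor is supported on the boundary.

Let $\theta_w$ be the logarithmic volume form of the quotient by $H$ of the coordinate torus of $F_w$. Up to a constant,
\[
\theta=\frac{(\Delta_{w\omega_1}\Delta_{w\omega_2})^6\prod_\beta y_\beta^3}{\prod_\mu\Delta_\mu}\;\theta_w^{3}.
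\]
If $w\rho$ is an endpoint of $\delta$, then $D_\delta$ is a toric divisor for this torus, so $\theta_w$ has a simple pole along it. Hence
\[
\ord_{D_\delta}(\theta)=3\sum_\beta v_\delta(y_\beta)-\sum_\mu u_\delta(\mu)-3.
\]
By the table in Notation \ref{not:u}, this equals $3-1-3=-1$ for $a_i$ and $b_i$, $12-7-3=2$ for $e_i$, and $6-3-3=0$ for $f_i$. This proves the formula.

The function $\sum_iu_{e_i}$ is constant on each $W$-orbit, so it vanishes on $\Lambda$. There is thus a linear form on $\Cl(X)$ with value $1$ on each $D_{e_i}$ and $0$ on the other boundary divisors. It is nonnegative on $\cEff(X)$ by Corollary \ref{cor:eff}, and its value on $-3K_X$ is $-12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In types $A_1$ and $A_2$ the quotient is a point and $\PP^1$. In types $A_3$ and $B_2$ it is a weak Fano Mori Dream Space, by \cite[Theorem~1.1]{BOS}, \cite[Theorem~1.1]{BS} and \cite[Corollary~1.3.2]{BCHM}. In type $G_2$ all the assertions follow from Corollary \ref{cor:Qfact}, Theorem \ref{thm:cox}, Corollary \ref{cor:eff} and Proposition \ref{prop:canonical}. In every other type, Proposition \ref{prop:negative} shows that $-K_X$ is not big and that $\cEff(X)$ is not polyhedral, so $X$ is neither weak Fano nor a Mori Dream Space.
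\end{proof}

\end{document}
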